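\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Porosity and dimension of Anosov limit sets]{Porosity and Hausdorff Dimension of Projective Anosov Limit Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yao proved that a projective Anosov subgroup of $\PGL(d,\R)$ whose projective limit set has full Hausdorff dimension is a cocompact lattice in $\PGL(2,\R)$. We give a short proof, using no measures and no Poincar\'e series, which shows that in every other case the limit set is porous. We also give direct proofs of his two companion theorems:
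\begin{itemize}
\item The limit curve of an irreducible non-Hitchin Anosov surface group in $\PGL(3,\R)$ has Hausdorff dimension greater than $1$. Our proof does not use the dimension formula of Li--Pan--Xu.
\item The dimension of a non-folding limit set is the critical exponent of the first simple root.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Declaration of Generative AI Usage}
This manuscript, including its proofs, was written by an AI language model.

\section{Introduction}

By the work of Patterson~\cite{Pat} and Sullivan~\cite{Sul}, the Hausdorff dimension of the limit set of a convex cocompact group of hyperbolic isometries can be read off from the growth of an orbit. In higher rank, the role of these groups is played by the Anosov subgroups of Labourie~\cite{Lab} and Guichard--Wienhard~\cite{GW}. Their action is not conformal, and much less is known about the size of their limit sets.

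Let $d\ge2$, and let $\Gamma\subset\PGL(d,\R)$ be an infinite finitely generated subgroup with word length $|\cdot|$. Write $\sigma_1\ge\dots\ge\sigma_d$ for singular values. We call $\Gamma$ \emph{projective Anosov} if, for some $a,A>0$,
\[
\log\frac{\sigma_1}{\sigma_2}(\gamma)\ge a|\gamma|-A\qquad\text{for all }\gamma\in\Gamma.
\]
Each element of infinite order then has an attracting fixed point in $\RP^{d-1}$, and the closure of the set of these points is the \emph{projective limit set} $\Lambda^1(\Gamma)$. We write $\delta^{\alpha_1}(\Gamma)$ for the critical exponent of the series $\sum_{\gamma}\big(\frac{\sigma_2}{\sigma_1}(\gamma)\big)^s$. The following results form the background to this paper.

\begin{enumerate}
\item Glorieux--Monclair--Tholozan~\cite{GMT} and Pozzetti--Sambarino--Wienhard~\cite{PSW1} showed that $\dim_H\Lambda^1(\Gamma)\le\delta^{\alpha_1}(\Gamma)$. The latter authors proved equality for $(1,1,2)$-hyperconvex groups.
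\item Pozzetti--Sambarino--Wienhard~\cite{PSW2} improved the upper bound to the affinity exponent $\alpha(\Gamma)$. Li--Pan--Xu~\cite{LPX} proved that $\dim_H\Lambda^1(\Gamma)=\alpha(\Gamma)$ for irreducible $\Gamma$ when $d=3$.
\item For Zariski dense groups that are Anosov with respect to $M$ simple roots, Ledrappier--Lessa~\cite[Theorem~1.1]{LL} showed that the limit set in the corresponding flag manifold has codimension at least $(M-1)/2$. This gives no gap in projective space, where $M=1$.
\item Kim--Oh--Wang~\cite[Theorem~11.1]{KOW} showed that the conical limit set of a transverse group is Lebesgue null unless the limit set fills the flag manifold.
\end{enumerate}

Our main purpose is to give a simple proof of the following theorem of Yao~\cite[Theorem~1.2]{Yao}, which answered a question of Li--Pan--Xu.

\begin{theorem}[Yao; see Theorem~\ref{thm:porous}]\label{thm:A}
Let $\Gamma\subset\PGL(d,\R)$ be projective Anosov with $\dim_H\Lambda^1(\Gamma)=d-1$. Then $d=2$ and $\Gamma$ is a cocompact lattice.
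\end{theorem}

Yao's proof is the only earlier one that we know. It realizes $\Gamma$ as a convex cocompact group in a Hilbert geometry. It then uses the affinity exponent bound, Patterson--Sullivan measures, a shadow lemma and a Vitali lemma for ellipsoids to show that full dimension forces positive volume. Finally, it expands small balls around a Lebesgue density point to find a projective line in the limit set, and concludes by transversality.

We keep the idea of finding a line by expansion \cite[Proposition~5.5]{Yao}, and the concluding use of transversality. Our observation is that positive volume is unnecessary, so that all the steps leading to it can be dropped. It suffices to have small balls, with arbitrary centers, in which the limit set is more and more nearly dense. Counting cubes shows that every set of full dimension has such balls. The line then comes from the single linear identity~\eqref{eq:key}, with no estimates on ellipsoids or Jacobians. The argument makes no assumption of irreducibility, and it gives the stronger conclusion of porosity.

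Proving porosity by passing from small scales to a definite scale is classical in conformal dynamics; see for instance Przytycki--Rohde~\cite{PR}. For self-affine sets, a related link between blow-ups and slices by lines appears in B\'ar\'any--K\"aenm\"aki--Rossi~\cite{BKR} and Anttila--B\'ar\'any--K\"aenm\"aki~\cite{ABK}.

The two other principal results of Yao's paper \cite[Theorems~1.4 and~1.5]{Yao} also have direct proofs. These are independent of the proof of Theorem~\ref{thm:A}.

\begin{theorem}[Yao; see Theorem~\ref{thm:curve}]\label{thm:B}
An irreducible projective Anosov representation $\rho$ of a closed surface group $\Gamma_0$ into $\PGL(3,\R)$ is Hitchin if and only if $\dim_H\Lambda^1(\rho(\Gamma_0))=1$.
\end{theorem}

The proof in \cite{Yao} starts from the formula of Li--Pan--Xu, and continues through rectifiability and $C^1$ regularity of the limit curve. We show instead, by compactness, that a non-Hitchin limit curve doubles back by a definite amount at every scale. We then construct a measure of dimension greater than one on it. This second step is modeled on the theorem of Przytycki--Urba\'nski~\cite{PU} that graphs of Weierstrass type have dimension greater than one.

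\begin{theorem}[Yao; see Theorem~\ref{thm:nonfolding}]\label{thm:C}
If a projective Anosov subgroup $\Gamma$ is non-folding (Definition~\ref{def:nonfolding}), then $\dim_H\Lambda^1(\Gamma)=\delta^{\alpha_1}(\Gamma)$.
\end{theorem}

Here we iterate one efficient cover. This idea underlies the theorems of McLaughlin~\cite{McL} and Falconer~\cite{Fal} on quasi-self-similar sets, the second of which is quoted in \cite{Yao}. We apply it directly to the Poincar\'e series. We do not revisit Yao's auxiliary inequality $\alpha(\Gamma)\le d-1$, or his criterion for a group to be non-folding.

\section{Notation and Conventions}

\subsection{Linear Algebra}
We represent elements of $\PGL(d,\R)$ by matrices of determinant $\pm1$. We write $\|\cdot\|$ for Euclidean norms and the associated operator norms, and put
\[
\tau(g)=\frac{\sigma_2}{\sigma_1}(g)=\frac{\|\wedge^2g\|}{\|g\|^2}.
\]
Balls $B(p,r)$ in $\RP^{d-1}$ are open and refer to the angular metric $d_\angle$. The lower and upper box dimensions satisfy $\dim_H\le\underline{\dim}_B\le\overline{\dim}_B$.

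\subsection{Porosity}

\begin{definition}\label{def:porous}
A set $E\subset\RP^{d-1}$ is \emph{porous} if there is $c>0$ such that, for all $p\in E$ and $0<R<c$, some $q\in B(p,R)$ satisfies $d_\angle(q,E)\ge cR$.
\end{definition}

The following fact is well known.

\begin{lemma}\label{lem:cubes}
If $E\subset\RP^{d-1}$ is porous, then $\overline{\dim}_B E<d-1$.
\end{lemma}

\begin{proof}
Cover $\RP^{d-1}$ by finitely many closed cubes in affine charts. On each of them the Euclidean and angular metrics are comparable. Let $Q$ be any cube inside one of these, and cut it into $M^{d-1}$ equal cubes, with $M$ odd. If $M$ is large enough, independently of $Q$, then one of the pieces misses $E$. Indeed, if the central piece contains a point $p\in E$, apply Definition~\ref{def:porous} with $R$ a small fixed multiple of the side of $Q$, and take the piece containing $q$.

Iterating, we cover $E$ by $O\big((M^{d-1}-1)^n\big)$ sets of diameter $O(M^{-n})$. Hence $\overline{\dim}_BE\le\log(M^{d-1}-1)/\log M<d-1$.
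\end{proof}

\section{Projective Anosov Subgroups}

\subsection{Limit Maps}
The proof of Theorem~\ref{thm:A} needs only the following foundational facts about Anosov groups.

\begin{theorem}[Kapovich--Leeb--Porti~\cite{KLP}, Gu\'eritaud--Guichard--Kassel--Wienhard~\cite{GGKW}, Bochi--Potrie--Sambarino~\cite{BPS}]\label{thm:standard}
A projective Anosov subgroup $\Gamma\subset\PGL(d,\R)$ is word hyperbolic. There are continuous equivariant maps $\xi^1$ and $\xi^{d-1}$, from $\partial\Gamma$ to the spaces of lines and of hyperplanes in $\R^d$, with $\xi^1(\partial\Gamma)=\Lambda^1(\Gamma)$ and the following properties.
\begin{enumerate}
\item \textbf{(Transversality)} $\xi^1(x)\subset\xi^{d-1}(y)$ if and only if $x=y$. In particular, $\xi^1$ is injective.
\item \textbf{(Cartan property)} Suppose $\gamma_n/\|\gamma_n\|$ converges to a matrix $T$. If $\gamma_n\to y\in\partial\Gamma$, then $\im T=\xi^1(y)$. If $\gamma_n^{-1}\to x\in\partial\Gamma$, then $\ker T=\xi^{d-1}(x)$.
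\end{enumerate}
\end{theorem}

Property (2) is usually stated as the convergence of the top singular line of $\gamma_n$ to $\xi^1(y)$, and of the top singular hyperplane of $\gamma_n^{-1}$ to $\xi^{d-1}(x)$. Since $\tau(\gamma_n)\to0$, the singular value decomposition gives the form above.

\subsection{Geodesic Rays}
Fix a finite symmetric generating set of $\Gamma$. A \emph{ray to} $x\in\partial\Gamma$ is a geodesic ray in the Cayley graph from $\id$ to $x$. Choose $L>1$ with $\|h\|\,\|h^{-1}\|\le L$ for every generator $h$. Then, for all $g\in\Gamma$ and $v\in\R^d$,
\begin{equation}\label{eq:step}
\frac{\|hgv\|}{\|hg\|}\ge\frac1L\,\frac{\|gv\|}{\|g\|}
\qquad\text{and}\qquad
\tau(gh)\ge\frac1L\,\tau(g).
\end{equation}

\begin{lemma}\label{lem:ray}
Let $x_n\in\partial\Gamma$, let $v_n\in\xi^1(x_n)$ be a unit vector, and let $\gamma_n^{-1}$ be a vertex of a ray to $x_n$. If $|\gamma_n|\to\infty$, then along a subsequence
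\[
\frac{\gamma_nv_n}{\|\gamma_nv_n\|}\to u,\qquad
\frac{\gamma_n}{\|\gamma_n\|}\to T,\qquad
\frac{\|\gamma_nv_n\|}{\|\gamma_n\|}\to0,
\]
where $T$ has rank one and $u\notin\im T$.
\end{lemma}

\begin{proof}
By compactness, we may assume that the three sequences have limits $u$, $T$ and $t$, and that $v_n\to v$. The translate of the $n$-th ray by $\gamma_n$ runs from $\gamma_n$ through $\id$ to $\gamma_nx_n$. A subsequence of these translates converges to a bi-infinite geodesic, whose endpoints $y=\lim\gamma_n$ and $z=\lim\gamma_nx_n$ are distinct. By Theorem~\ref{thm:standard},
\[
\im T=\xi^1(y)\ne\xi^1(z)=\R u.
\]
Finally, $Tv=tu$, which forces $t=0$.
\end{proof}

\section{Full Dimensional Limit Sets}

This section is devoted to the following theorem. By Lemma~\ref{lem:cubes}, it implies Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:porous}
Let $\Gamma\subset\PGL(d,\R)$ be projective Anosov. Then either $\Lambda=\Lambda^1(\Gamma)$ is porous, or $d=2$ and $\Gamma$ is a cocompact lattice in $\PGL(2,\R)$.
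\end{theorem}

We first find a line in a non-porous limit set, and then show that the line is the whole limit set.

\begin{proposition}\label{prop:line}
If $\Lambda$ is not porous, then it contains a projective line.
\end{proposition}

\begin{proof}
Let $K\subset\R^d$ be the union of the lines belonging to $\Lambda$. It is closed, and is invariant under $\Gamma$ and under scalars.

Definition~\ref{def:porous} fails for $c=n^{-2}$. Writing the offending radius as $nr_n$, we obtain $x_n\in\partial\Gamma$ and $0<r_n<n^{-3}$ such that
\begin{equation}\label{eq:dense}
\text{every point of $B(\xi^1(x_n),nr_n)$ is within $r_n/n$ of $\Lambda$.}
\end{equation}

Fix $n$, a unit vector $v_n\in\xi^1(x_n)$, and a ray $(\eta_k)_{k\ge0}$ to $x_n$. Consider
\[
a_k=\|\eta_k^{-1}v_n\|/\|\eta_k^{-1}\|.
\]
We have $a_0=1$, and $a_{k+1}\ge a_k/L$ by \eqref{eq:step}. Lemma~\ref{lem:ray}, applied along this one ray, gives $\inf_k a_k=0$. Take the first $k$ with $a_k\le r_n$ and put $\gamma_n=\eta_k^{-1}$. Then
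\[
t_n:=\frac{\|\gamma_nv_n\|}{\|\gamma_n\|}\in[r_n/L,\,r_n].
\]
Since $L^{-|\gamma_n|}\le t_n\to0$, we have $|\gamma_n|\to\infty$. Pass to a subsequence with limits $u$ and $T$ as in Lemma~\ref{lem:ray}.

Let $w\in\R^d$. For large $n$, the point $[v_n+t_nw]$ lies in the ball in \eqref{eq:dense}, so it is within $Lt_n/n$ of $\Lambda$. Thus $\dist(v_n+t_nw,K)=o(t_n)$. In other words, there are vectors $w_n\to w$ with $v_n+t_nw_n\in K$. Therefore
\begin{equation}\label{eq:key}
K\ni\frac{\gamma_n(v_n+t_nw_n)}{\|\gamma_nv_n\|}
=\frac{\gamma_nv_n}{\|\gamma_nv_n\|}+\frac{\gamma_n}{\|\gamma_n\|}\,w_n
\longrightarrow u+Tw.
\end{equation}
Hence $K$ contains the affine line $u+\im T$, which does not pass through $0$. Its image in $\RP^{d-1}$ is a projective line with one point removed. As $\Lambda$ is closed, it contains the whole projective line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:porous}]
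Suppose that $\Lambda$ is not porous, and let $\ell\subset\Lambda$ be a projective line. For every $x\in\partial\Gamma$, the hyperplane $\xi^{d-1}(x)$ meets $\ell$. By transversality, it meets $\Lambda$ only at $\xi^1(x)$. So $\xi^1(x)\in\ell$, and hence $\Lambda=\ell$. A projective line is porous when $d\ge3$, so $d=2$ and $\Lambda=\RP^1$.

When $d=2$, the number $\log\frac{\sigma_1}{\sigma_2}(\gamma)$ is the distance by which $\gamma$ moves the base point of the hyperbolic plane. The Anosov condition thus says that the orbit map is a quasi-isometric embedding, that is, that $\Gamma$ is convex cocompact. The convex hull of $\Lambda$ is the whole plane, so $\Gamma$ is a cocompact lattice.
\end{proof}

\begin{remark}
Porous sets have Assouad dimension less than the ambient dimension (Luukkainen~\cite[Theorem~5.2]{Luu}). So Theorem~\ref{thm:A} holds for the box and Assouad dimensions as well.
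\end{remark}

\section{Non-Hitchin Limit Curves}

Let $\Gamma_0\subset\PSL(2,\R)$ be a closed surface group acting on the disk $\mathbb D$, and let $\rho:\Gamma_0\to\PGL(3,\R)$ be irreducible and projective Anosov. We identify $\Gamma_0$ with its image $\Gamma$, and $\partial\Gamma$ with $S^1=\partial\mathbb D$. All arcs and intervals below are compact and nondegenerate.

\begin{theorem}\label{thm:curve}
If $\rho$ is Hitchin, then $\dim_H\xi^1(S^1)=1$. Otherwise $\dim_H\xi^1(S^1)>1$.
\end{theorem}

We quote three standard results, all of which are also used in \cite{Yao}.
\begin{itemize}
\item The map $\xi^1$ is H\"older continuous \cite[Lemma~2.5]{BCLS}.
\item If $\rho$ is Hitchin, then $\xi^1(S^1)$ is a $C^1$ curve \cite[Theorem~1.4]{Lab}.
\item If no three distinct points of $\xi^1(S^1)$ are collinear, then $\rho$ is Hitchin \cite[Th\'eor\`eme~1]{Gui}.
\end{itemize}

\subsection{Doubling Back at Every Scale}
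For $y\in S^1$, choose a basis $\phi,\psi$ of the linear forms vanishing on $\xi^1(y)$, with $\ker\psi=\xi^2(y)$. Projection from $\xi^1(y)$ defines a function
\[
f_y:S^1\setminus\{y\}\to\R,\qquad f_y(x)=\frac{\phi(v)}{\psi(v)}\quad\text{for }0\neq v\in\xi^1(x).
\]
The denominator is nonzero by transversality. Another choice of basis changes $f_y$ by an invertible affine map of $\R$. Up to such maps we have $f_{\gamma y}\circ\gamma=f_y$. Locally, the basis can be chosen continuously in $y$.

The function $f_y$ is constant on no arc. Otherwise $\xi^1$ would map an arc $I$ into a projective line. Take $\gamma\in\Gamma$ with repelling fixed point in the interior of $I$, and attracting fixed point $\gamma^+$. Any three points of $S^1\setminus\{\gamma^+\}$ lie in some $\gamma^nI$, and so have collinear images. The limit set would then lie in a line, contrary to irreducibility.

For a nonconstant continuous real function $f$ on an arc $I$, put
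\[
\beta(f,I)=\frac{1}{|f(I)|}\ \max_{a\le b\le c\text{ in }I}\dist\big(f(b),[f(a),f(c)]\big).
\]
Here $|f(I)|$ is the length of $f(I)$, and $[f(a),f(c)]$ is the set of numbers between the two values, in either order. This quantity is unchanged by affine changes of $f$, and it vanishes exactly when $f$ is monotone on $I$.

\begin{lemma}\label{lem:fold}
If $\rho$ is not Hitchin, there is $\epsilon>0$ such that $\beta(f_y,I)\ge\epsilon$ for every $y\in S^1$ and every arc $I\not\ni y$.
\end{lemma}

\begin{proof}
The number $\beta(f_y,I)$ is a continuous $\Gamma$-invariant function of the triple formed by $y$ and the endpoints of $I$. Since $\Gamma$ acts cocompactly on distinct triples, it suffices to show that this function has no zero.

Suppose that $f_y$ is monotone on $I$. The set
\[
Y=\{z\in S^1\mid f_z\text{ is monotone on }S^1\setminus\{z\}\}
\]
is closed and $\Gamma$-invariant. Take $\gamma$ with repelling fixed point in the interior of $I$. Then $\gamma^ny\to\gamma^+$, the function $f_{\gamma^ny}$ is monotone on $\gamma^nI$, and $\gamma^nI$ eventually contains any given arc avoiding $\gamma^+$. Hence $\gamma^+\in Y$. As $\Gamma$ acts minimally, $Y=S^1$.

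Every $f_z$ is now monotone and constant on no arc, hence injective. So no three points of $\xi^1(S^1)$ are collinear, and $\rho$ is Hitchin.
\end{proof}

We also need the following known fact.

\begin{lemma}\label{lem:holder}
The inverse of $\xi^1$ is H\"older continuous.
\end{lemma}

\begin{proof}
The geodesic of $\mathbb D$ with endpoints $x\ne y$ passes within $\log(1/|x-y|)+O(1)$ of the origin. By cocompactness, some $\gamma$ with $|\gamma|\le C\log(1/|x-y|)+C'$ moves it to a geodesic meeting a fixed compact set. Then $|\gamma x-\gamma y|$, and hence $d_\angle(\gamma\xi^1(x),\gamma\xi^1(y))$, is bounded below by a positive constant. The Lipschitz constant of $\gamma$ on $\RP^2$ grows at most exponentially in $|\gamma|$. So $d_\angle(\xi^1(x),\xi^1(y))$ is at least a fixed multiple of a fixed power of $|x-y|$.
\end{proof}

\subsection{A Lower Bound for Plane Curves}
The next proposition is a variant for curves of the theorem of Przytycki--Urba\'nski~\cite{PU} on graphs.

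\begin{proposition}\label{prop:plane}
Let $\zeta:[0,1]\to\R^2$ satisfy
\[
C^{-1}|s-t|^{1/\theta}\le\|\zeta(s)-\zeta(t)\|\le C|s-t|^\theta
\]
for some $C>1$ and $0<\theta\le1$. Suppose that its second coordinate $f$ is constant on no interval, and that $\beta(f,I)\ge\epsilon>0$ for every interval $I\subset[0,1]$. Then $\dim_H\zeta([0,1])>1$.
\end{proposition}

\begin{proof}
Normalize so that $f([0,1])=[0,1]$, and fix an integer $N\ge3/\epsilon$. Call the intervals $[jN^{-n},(j+1)N^{-n}]$, $j\in\mathbb Z$, the \emph{rows} of level $n$. By the intermediate value theorem, every interval contained in $f(I)$ is the image of a subinterval of $I$.

\textbf{A tree of intervals.} We construct a tree of intervals with root $[0,1]$, in which $f$ maps each interval $I$ of level $n$ onto a row of level $n$. Given $I$, choose $a<b<c$ realizing $\beta(f,I)$. The sets $f([a,b])$ and $f([b,c])$ share an interval of length $3N^{-n-1}$ with endpoint $f(b)$. So they share a row $J$ of level $n+1$ with $\dist(f(b),J)\ge N^{-n-1}$.

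Choose one subinterval of $[a,b]$ and one of $[b,c]$, each with image $J$, and call them \emph{twins}. For each of the other $N-1$ rows of level $n+1$ in $f(I)$, choose one subinterval of $I$ with that image. These $N+1$ intervals are the children of $I$.

Let $I\ne I'$ have level $m\ge1$ and $f(I)=f(I')$. At each level, their ancestors have the same image. So $I$ and $I'$ descend from the two members of a pair of twins, and are separated by a point $b$ with $\dist(f(b),f(I))\ge N^{-m}$. For $s\in I$ and $s'\in I'$ we get $|s-s'|\ge|s-b|\ge(N^{-m}/C)^{1/\theta}$. Consequently
\begin{equation}\label{eq:sep}
\|\zeta(s)-\zeta(s')\|\ge C^{-1}(N^{-m}/C)^{1/\theta^2}>2N^{-km},
\end{equation}
where $k$ is a positive integer independent of $m$.

\textbf{A measure.} Choose a random branch $I_0\supset I_1\supset\cdots$ as follows. At each step pick one of the $N$ available rows uniformly, and toss a fair coin if it is the row of the twins. Let $t=\min\bigcap_nI_n$, and let $\mu$ be the law of $\zeta(t)$.

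Let $\nu(I)$ be the number of twins among $I$ and its ancestors. An interval $I$ of level $m$ is chosen with probability $2^{-\nu(I)}N^{-m}$. Given that it is chosen, $f(t)$ is uniformly distributed in $f(I)$. We discard the null event that $f(t)$ is an endpoint of a row.

Let $Q$ be a half-open square of the grid of side $N^{-km}$. If $\zeta(t)\in Q$, then $\zeta(I_m)$ meets $Q$, and $f(I_m)$ is the row of level $m$ containing the second projection of $Q$. By \eqref{eq:sep}, at most one interval $I$ of level $m$ has these two properties. For that interval,
\[
\mu(Q)\le 2^{-\nu(I)}N^{-m}\cdot N^{-(k-1)m}=2^{-\nu(I)}N^{-km}.
\]

Each step chooses a twin with probability $1/N$, independently of the earlier steps. By the law of large numbers, almost surely $\nu(I_m)\ge m/(2N)$ for all large $m$. Hence there are $m_0$ and a Borel set $E\subset\zeta([0,1])$ with $\mu(E)>0$ such that, for $m\ge m_0$, every grid square $Q$ of side $N^{-km}$ meeting $E$ satisfies
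\[
\mu(Q)\le(N^{-km})^{1+\kappa},\qquad\text{where }\kappa=\frac{\log2}{2kN\log N}.
\]
Thus $\mu|_E$ gives mass $O(r^{1+\kappa})$ to sets of diameter $r$. The mass distribution principle yields $\dim_HE\ge1+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
A $C^1$ curve has dimension one, which settles the Hitchin case. Otherwise, fix $y\in S^1$ and an arc avoiding $y$, parametrized by $[0,1]$ at constant speed. Choose affine coordinates on $\RP^2\setminus\xi^2(y)$ whose second coordinate is $\phi/\psi$. On the arc, $\xi^1$ becomes a plane curve with second coordinate $f_y$. By H\"older continuity and Lemmas~\ref{lem:fold} and~\ref{lem:holder}, Proposition~\ref{prop:plane} applies to this curve.
\end{proof}

\begin{remark}
In \cite[Theorem~6.1]{Yao}, four further conditions are shown to be equivalent to being Hitchin: the limit curve is $C^1$; it is rectifiable; $\alpha(\Gamma)=1$; $\delta^{\alpha_1}(\Gamma)=1$. These equivalences follow from Theorem~\ref{thm:curve} and published results. Indeed, $1\le\dim_H\xi^1(S^1)\le\alpha(\Gamma)\le\delta^{\alpha_1}(\Gamma)$ by \cite[Theorem~B]{PSW2}, so each condition forces dimension one. Conversely, a Hitchin representation has a $C^1$ limit curve, and has $\delta^{\alpha_1}(\Gamma)=1$ by Potrie--Sambarino~\cite{PS}.
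\end{remark}

\section{Non-Folding Limit Sets}

\subsection{The Non-folding Property}
Let $\Gamma\subset\PGL(d,\R)$ be projective Anosov, and put $\Lambda=\Lambda^1(\Gamma)$. Let $\Gamma$ act properly and cocompactly by isometries on a proper geodesic space $X$. Fix $b_0\in X$ and, for each $x\in\partial\Gamma=\partial X$, a geodesic $[b_0,x)$. The \emph{shadow} $\mathcal O_R(z)$ is the set of $x$ for which $[b_0,x)$ meets the closed ball of radius $R$ about $z$.

\begin{definition}[{Yao~\cite[Definition~7.1]{Yao}}]\label{def:nonfolding}
The group $\Gamma$ is \emph{non-folding} if these data can be chosen with the following property. For all $R>0$ and $r\ge0$ there is $C>1$ such that
\[
B\big(\xi^1(x),\tau(\gamma)/C\big)\cap\Lambda\ \subset\ \xi^1(\mathcal O_R(z))\ \subset\ B\big(\xi^1(x),C\tau(\gamma)\big)
\]
whenever $z\in[b_0,x)$ and $d_X(z,\gamma b_0)\le r$.
\end{definition}

In \cite{Yao}, $X$ is required to be a convex set with a Hilbert metric, and the geodesics are straight. We do not need this restriction.

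\begin{lemma}\label{lem:cayley}
If $\Gamma$ is non-folding, there are $C,R>1$ such that the following hold for all $x,y\in\partial\Gamma$ and every vertex $\eta$ of a ray to $x$ in the Cayley graph.
\begin{enumerate}
\item If $\eta$ also lies on a ray to $y$, then $d_\angle(\xi^1(x),\xi^1(y))\le C\tau(\eta)$.
\item If $d_\angle(\xi^1(x),\xi^1(y))<\tau(\eta)/C$, then every ray to $y$ passes within $R$ of $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the \v Svarc--Milnor and Morse lemmas, there is $r>0$ such that the orbit map sends each ray, with endpoint $x$, to within Hausdorff distance $r$ of $[b_0,x)$. Choose $z\in[b_0,x)$ within $r$ of $\eta b_0$, and apply Definition~\ref{def:nonfolding} to $\mathcal O_{2r}(z)$.

In case (1) we have $y\in\mathcal O_{2r}(z)$, and the second inclusion gives the claim. In case (2), the first inclusion gives $y\in\mathcal O_{2r}(z)$. Every ray to $y$ then has a vertex $\eta'$ with $d_X(\eta b_0,\eta'b_0)\le4r$, and properness bounds $|\eta^{-1}\eta'|$.
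\end{proof}

\subsection{The Dimension Formula}

\begin{theorem}\label{thm:nonfolding}
If $\Gamma$ is non-folding, then
\[
\dim_H\Lambda=\underline{\dim}_B\Lambda=\overline{\dim}_B\Lambda=\delta^{\alpha_1}(\Gamma).
\]
\end{theorem}

We use a standard estimate, valid for every projective Anosov group (compare Canary--Zhang--Zimmer~\cite[Lemma~6.6]{CZZ}).

\begin{lemma}\label{lem:submult}
For each $R$ there is $D$ such that $\tau(\eta\gamma)\le D\,\tau(\eta)\tau(\gamma)$ whenever $\eta$ is within $R$ of a geodesic from $\id$ to $\eta\gamma$.
\end{lemma}

\begin{proof}
Since $\|\wedge^2g\|$ is submultiplicative, it suffices to bound $\|\eta\gamma\|/(\|\eta\|\,\|\gamma\|)$ away from zero. If there is no such bound, we can find such pairs with $\eta_n/\|\eta_n\|\to S$, $\gamma_n/\|\gamma_n\|\to T$ and $ST=0$. Neither $S$ nor $T$ is invertible, so $|\eta_n|,|\gamma_n|\to\infty$.

A geodesic from $\eta_n^{-1}$ to $\gamma_n$ passes within $R$ of $\id$. So along a subsequence $\eta_n^{-1}\to x$ and $\gamma_n\to y$ with $x\ne y$. But then $\xi^1(y)=\im T\subset\ker S=\xi^{d-1}(x)$, contradicting transversality.
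\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonfolding}]
Take $C,R$ from Lemma~\ref{lem:cayley}, and then $D$ from Lemma~\ref{lem:submult}.

\textbf{Upper bound.} Let $s>\delta^{\alpha_1}(\Gamma)$ and $0<r<1$. By \eqref{eq:step}, every ray has a vertex $\eta$ with $r/L\le\tau(\eta)\le r$. The number of such elements of $\Gamma$ is at most $(L/r)^s\sum_\gamma\tau(\gamma)^s$. By Lemma~\ref{lem:cayley}(1), $\Lambda$ is covered by that many sets of diameter at most $Cr$. Hence $\overline{\dim}_B\Lambda\le s$.

\textbf{Lower bound.} Let $s>\dim_H\Lambda$. By compactness, we can cover $\Lambda$ by finitely many balls $B(\xi^1(x_i),r_i)$ with
\[
\sum_i(CDLr_i)^s\le\frac12\qquad\text{and}\qquad CLr_i\le L^{-2R}.
\]
On a ray to $x_i$, let $\eta_i$ be the last vertex with $\tau(\eta_i)\ge Cr_i$. By \eqref{eq:step}, we have $L^{-|\eta_i|}\le\tau(\eta_i)\le CLr_i$. In particular $|\eta_i|\ge2R$.

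By Lemma~\ref{lem:cayley}(2), every ray passes within $R$ of some $\eta_i$. The same is true of every geodesic segment from $\id$ of length greater than some $n_0$, since longer and longer exceptions would subconverge to an exceptional ray. So for each $\gamma$ with $|\gamma|>n_0$ there is an $i$ such that
\[
|\eta_i^{-1}\gamma|\le|\gamma|-|\eta_i|+2R\le|\gamma|
\qquad\text{and}\qquad
\tau(\gamma)\le D\,\tau(\eta_i)\,\tau(\eta_i^{-1}\gamma).
\]
The finite sums $Z_n=\sum_{|\gamma|\le n}\tau(\gamma)^s$ therefore satisfy
\[
Z_n\le Z_{n_0}+\sum_i\big(D\tau(\eta_i)\big)^sZ_n\le Z_{n_0}+\tfrac12Z_n.
\]
Thus $Z_n\le2Z_{n_0}$ for all $n$, and $\delta^{\alpha_1}(\Gamma)\le s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK} R.~Anttila, B.~B\'ar\'any and A.~K\"aenm\"aki, \emph{Slices of the Takagi function}, arXiv:2305.08181.

\bibitem{BKR} B.~B\'ar\'any, A.~K\"aenm\"aki and E.~Rossi, \emph{Assouad dimension of planar self-affine sets}, Trans. Amer. Math. Soc. \textbf{374} (2021).

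\bibitem{BPS} J.~Bochi, R.~Potrie and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem{BCLS} M.~Bridgeman, R.~Canary, F.~Labourie and A.~Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem{CZZ} R.~Canary, T.~Zhang and A.~Zimmer, \emph{Entropy rigidity for cusped Hitchin representations}, arXiv:2201.04859.

\bibitem{Fal} K.~Falconer, \emph{Dimensions and measures of quasi self-similar sets}, Proc. Amer. Math. Soc. \textbf{106} (1989).

\bibitem{GMT} O.~Glorieux, D.~Monclair and N.~Tholozan, \emph{Hausdorff dimension of limit sets for projective Anosov representations}, J. \'Ec. polytech. Math. \textbf{10} (2023).

\bibitem{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. \textbf{21} (2017).

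\bibitem{Gui} O.~Guichard, \emph{Composantes de Hitchin et repr\'esentations hyperconvexes de groupes de surface}, J. Differential Geom. \textbf{80} (2008).

\bibitem{GW} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012).

\bibitem{KLP} M.~Kapovich, B.~Leeb and J.~Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and euclidean buildings}, Geom. Topol. \textbf{22} (2018).

\bibitem{KOW} D.~M.~Kim, H.~Oh and Y.~Wang, \emph{Properly discontinuous actions, growth indicators, and conformal measures for transverse subgroups}, arXiv:2306.06846.

\bibitem{Lab} F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006).

\bibitem{LL} F.~Ledrappier and P.~Lessa, \emph{Dimension gap and variational principle for Anosov representations}, arXiv:2310.13465.

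\bibitem{LPX} J.~Li, W.~Pan and D.~Xu, \emph{On the dimension of limit sets on $\mathbb P(\R^3)$ via stationary measures: the theory and applications}, arXiv:2311.10265.

\bibitem{Luu} J.~Luukkainen, \emph{Assouad dimension: antifractal metrization, porous sets, and homogeneous measures}, J. Korean Math. Soc. \textbf{35} (1998).

\bibitem{McL} J.~McLaughlin, \emph{A note on Hausdorff measures of quasi-self-similar sets}, Proc. Amer. Math. Soc. \textbf{100} (1987).

\bibitem{Pat} S.~J.~Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976).

\bibitem{PS} R.~Potrie and A.~Sambarino, \emph{Eigenvalues and entropy of a Hitchin representation}, Invent. Math. \textbf{209} (2017).

\bibitem{PSW1} M.~B.~Pozzetti, A.~Sambarino and A.~Wienhard, \emph{Conformality for a robust class of non-conformal attractors}, J. Reine Angew. Math. \textbf{774} (2021).

\bibitem{PSW2} M.~B.~Pozzetti, A.~Sambarino and A.~Wienhard, \emph{Anosov representations with Lipschitz limit set}, Geom. Topol. \textbf{27} (2023).

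\bibitem{PR} F.~Przytycki and S.~Rohde, \emph{Porosity of Collet--Eckmann Julia sets}, Fund. Math. \textbf{155} (1998).

\bibitem{PU} F.~Przytycki and M.~Urba\'nski, \emph{On the Hausdorff dimension of some fractal sets}, Studia Math. \textbf{93} (1989).

\bibitem{Sul} D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979).

\bibitem{Yao} Z.~Yao, \emph{Hausdorff dimension of Anosov subgroups' limit sets with special self-affine complexity}, arXiv:2604.18365.

\end{thebibliography}

\end{document}
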